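\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{{\bf E}}
\newcommand{\wh}{\widehat}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the sharp oracle inequality for heteroscedastic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sharp non-asymptotic oracle inequality of Galtchouk and Pergamenshchikov is
derived from a second moment computation for one quadratic polynomial of the noise.
The argument gives smaller constants and remains valid when the additional penalty
is removed from the procedure.
\end{abstract}

\section{Introduction}

Consider the problem of recovering a function $S$ from the data
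\begin{equation}\label{model}
y_l=S(x_l)+\sigma_l\xi_l,\qquad x_l=l/n,\quad 1\le l\le n,
\end{equation}
where the $\xi_l$ are i.i.d.\ standardized errors and the unknown volatilities
$\sigma_l$ may vary with $x_l$ and with $S$. Such models occur in econometrics and in
drift estimation for diffusions; see \cite{GP} for references.

A classical way to choose among linear estimators of $S$ is to minimize the criterion
of Mallows \cite{Ma}. Its asymptotic optimality under moment conditions is due to Li
\cite{Li} and, for heteroscedastic errors, to Andrews \cite{An}. For gaussian noise,
non-asymptotic oracle inequalities with leading factor close to one were obtained by
Kneip \cite{Kn}, by Cavalier, Golubev, Picard and Tsybakov \cite{CGPT}, and by
Cauchois, Ali and Duchi \cite{CAD}. Peng \cite{Pe} assumes only four moments, but treats
averages of projection estimators under a constant variance.

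For the model \eqref{model} with four moments, Galtchouk and Pergamenshchikov
\cite[Theorem 2.1]{GP} proved a sharp oracle inequality with explicit constants. It is
the basis of their efficiency theorem \cite{GP2}. Their proof controls four random
maxima. Two come from the quadratic noise terms, one of which is absorbed by an
additional penalty. The third comes from a linear term indexed by differences of weight
vectors, and the fourth is needed to pass from the signal part of such a difference back
to the losses. Konev and Pergamenshchikov \cite{KP} follow the same scheme in continuous
time.

The goal of this paper is a simpler proof of that inequality. We subtract a fraction
of the loss from the noise term of the criterion \emph{before} estimating anything. The
result is a quadratic polynomial of the noise whose mean is a negative multiple of the
risk. Apart from its diagonal part, its variance is also bounded by a multiple of the
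risk, so the inequality $x-c\le x^2/(4c)$ removes the risk altogether. Only one maximum
has to be bounded, and differences of estimators never appear.

The ingredients are not new. Keeping a negative quadratic term inside a maximum is the
method of shifted or offset processes \cite{Ba,We,LRS}, which Peng \cite{Pe} applies to the Mallows
criterion. Moment bounds for quadratic forms \cite{Wh}, summed over the candidates, are
the tool of \cite{Li,An}. A decomposition like \eqref{Ga} below, with $\delta=1$, is used in
\cite{CAD} together with peeling. The separate treatment of the diagonal is taken from
\cite{GP}. Our contribution is to combine these ideas into a direct proof of the full
heteroscedastic result.

Section 2 describes the procedure and states the oracle inequality. Section 3 treats
the estimation of the noise level for Sobolev functions. Section 4 contains the proofs,
and the Appendix two elementary lemmas. The main result needs only Section 4.1 and
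Lemma~\ref{quad}.

\section{Oracle inequality}

We keep the setting of \cite{GP}. The sample size $n\ge3$ is odd, and
$$
\E\xi_1=0,\qquad \E\xi_1^2=1,\qquad \E\xi_1^4=\xi^*<\infty .
$$
The vector $(\sigma_l)$ may be random. It is independent of $(\xi_l)$, and
$\max_l\sigma_l^2\le\sigma_*$ for a constant $\sigma_*$.

A function is identified with the column of its values at $x_1,\dots,x_n$. We write
$|\cdot|$ for the Euclidean norm, a prime for transposition, $(f,h)_n=f'h/n$ and
$\|f\|_n^2=(f,f)_n$. The trigonometric functions
$$
\phi_1=1,\qquad \phi_{2p}(x)=\sqrt2\cos(2\pi px),\qquad
\phi_{2p+1}(x)=\sqrt2\sin(2\pi px)
$$
satisfy
\begin{equation}\label{orth}
(\phi_i,\phi_j)_n=\mathbf 1_{\{i=j\}},\qquad 1\le i,j\le n .
\end{equation}
Put $Y=(y_1,\dots,y_n)'$ and $\wh\theta_{j,n}=(Y,\phi_j)_n$. Given a set
$\Lambda\subset[0,1]^n$ of $\nu<\infty$ weight vectors, the candidate estimators are
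$$
\wh S_\lambda=\sum_{j=1}^n\lambda(j)\wh\theta_{j,n}\phi_j,\qquad \lambda\in\Lambda .
$$
Let $\wh\varsigma_n$ be any estimator of $\varsigma_n=n^{-1}\sum_l\sigma_l^2$ with
$\E_S|\wh\varsigma_n-\varsigma_n|<\infty$. For $\rho\ge0$ the cost function is
\begin{equation}\label{J}
J_n(\lambda)=\sum_{j=1}^n\lambda^2(j)\wh\theta_{j,n}^2
-2\sum_{j=1}^n\lambda(j)\Big(\wh\theta_{j,n}^2-\frac{\wh\varsigma_n}{n}\Big)
+\rho\,\frac{|\lambda|^2\wh\varsigma_n}{n}.
\end{equation}
We take any measurable minimizer $\wh\lambda$ of $J_n$ over $\Lambda$ and set
$\wh S_*=\wh S_{\wh\lambda}$. The set $\Lambda$ enters the bound through $\nu$ and, for
$i=1,2$,
\begin{equation}\label{uv}
v_n=\max_{\lambda\in\Lambda}\sum_{j=1}^n\lambda(j),\qquad
u_{i,n}=\max_{\lambda\in\Lambda}\max_{1\le l\le n}
\Big|\sum_{j=1}^n\lambda^i(j)\big(\phi_j^2(x_l)-1\big)\Big| .
\end{equation}

\begin{theorem}\label{main}
For every $S$, every $\rho\ge0$ and every $0<\delta<1$,
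\begin{equation}\label{oracle}
\begin{split}
\E_S\|\wh S_*-S\|_n^2\le{}&
\frac{1+\rho}{1-\delta}\min_{\lambda\in\Lambda}\E_S\|\wh S_\lambda-S\|_n^2\\
&+\frac{\sigma_*\Gamma_n(\rho,\delta)
+(2+\rho)v_n\E_S|\wh\varsigma_n-\varsigma_n|}{(1-\delta)\,n},
\end{split}
\end{equation}
where
$$
\Gamma_n(\rho,\delta)=\frac{2\nu}{\delta}
+2(v_n+u_{1,n})\sqrt{\frac{\nu\xi^*}{n}}+4u_{1,n}+\rho u_{2,n}.
$$
\end{theorem}

The choice $\delta=\rho$ gives the main theorem of \cite{GP}, with its original
constants.

\begin{corollary}[{\cite[Theorem 2.1]{GP}}]\label{cor}
For $0<\rho<1/3$,
\begin{equation}\label{GPineq}
\begin{split}
\E_S\|\wh S_*-S\|_n^2\le{}&
\frac{1+3\rho-2\rho^2}{1-3\rho}\min_{\lambda\in\Lambda}\E_S\|\wh S_\lambda-S\|_n^2\\
&+\frac{\Psi_n(\rho)+\kappa(\rho)v_n\E_S|\wh\varsigma_n-\varsigma_n|}{n},
\end{split}
\end{equation}
where $\kappa(\rho)=4(1-\rho^2)/(1-3\rho)$ and
\begin{align*}
\Psi_n(\rho)&=\frac{\rho(1-\rho)\Upsilon_n^*(\rho)+2\nu+2\rho^2(1-\rho)u_{2,n}}
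{\rho(1-3\rho)}\,\sigma_*,\\
\Upsilon_n^*(\rho)&=\frac{16\nu}{\rho}+4u_{1,n}
+4\nu(v_n+u_{1,n})\sqrt{\frac{\xi^*}{n}} .
\end{align*}
For known volatilities one takes $\wh\varsigma_n=\varsigma_n$, and the remainder is
$\Psi_n(\rho)/n$.
\end{corollary}

\begin{remark}
In Theorem~\ref{main} the number $\delta$ is not a parameter of the procedure, and
$\rho=0$ is allowed. So the plain Mallows criterion, without the last term in \eqref{J},
already satisfies a sharp oracle inequality.
\end{remark}

\begin{remark}
The proof uses nothing about the basis and the design except \eqref{orth}. In particular,
it needs no uniform bound on the functions $\phi_j$.
\end{remark}

\section{Oracle inequality for $S\in W^k_r$}

The result of this section is not needed for Theorem~\ref{main}. It shows that the Sobolev
version in \cite{GP} follows from the same second moment computation.

For $k\ge1$ let $W_r^k$ consist of the $1$-periodic, $k$ times differentiable functions with
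$\sum_{j=0}^k\int_0^1(S^{(j)}(x))^2dx\le r$. Thus $W^k_r\subset W^1_r$. Following
\cite{GP}, fix an integer $1\le d_n\le n-1$ and take
\begin{equation}\label{varest}
\wh\varsigma_n=\sum_{j=d_n+1}^n\wh\theta_{j,n}^2 .
\end{equation}

\begin{lemma}\label{var}
If $S\in W_r^1$, then $\E_S|\wh\varsigma_n-\varsigma_n|\le q_n/\sqrt n$, where
$$
q_n=(\sqrt{\xi^*}+\sqrt2)\sigma_*+\frac{r\sqrt n}{4d_n^2}
+\frac{\sqrt{r\sigma_*}}{d_n}+\frac{d_n\sigma_*}{\sqrt n}.
$$
\end{lemma}

Substituting this bound in \eqref{oracle} and \eqref{GPineq} gives the following.

\begin{theorem}\label{sob}
For $S\in W_r^1$ and the estimator \eqref{varest}, the inequalities \eqref{oracle} and
\eqref{GPineq} hold with $q_n/\sqrt n$ in place of $\E_S|\wh\varsigma_n-\varsigma_n|$.
\end{theorem}

\begin{remark}
Each term of $q_n$ is at most the corresponding term in \cite[Lemma 3.1]{GP}, so
Theorem~\ref{sob} contains the oracle inequality of \cite[Theorem 3.1]{GP}. Suppose that
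$n^{1/4}\le d_n\le n^{1/2}$, $v_n=O(\sqrt n)$, $\delta=\rho\le1/6$, and that $\nu$,
$u_{1,n}$, $u_{2,n}$, $1/\rho$ are $o(n^\gamma)$ for every $\gamma>0$. Then $q_n$ is
bounded, and both remainders are $o(n^{\gamma-1})$ for every $\gamma>0$.
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}

We work conditionally on $(\sigma_l)$, which does not change the law of $(\xi_l)$, and
write $\E$ for the conditional expectation. Put $\zeta=Y-S$,
$\Sigma=\operatorname{diag}(\sigma_1^2,\dots,\sigma_n^2)$ and
$$
H_\lambda=\frac1n\sum_{j=1}^n\lambda(j)\phi_j\phi_j',\qquad
b_\lambda=S-H_\lambda S,\qquad
e_\lambda=\wh S_\lambda-S=H_\lambda\zeta-b_\lambda .
$$
The matrix $H_\lambda$ is symmetric with eigenvalues $\lambda(j)\in[0,1]$. Set
$$
R_\lambda=\E|e_\lambda|^2=|b_\lambda|^2+\tr(H_\lambda^2\Sigma),\qquad
t_\lambda=\E\,\zeta'e_\lambda=\tr(H_\lambda\Sigma).
$$
Since $n(H_\lambda^i)_{ll}=\sum_j\lambda^i(j)\phi_j^2(x_l)$, the definitions \eqref{uv}
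give
\begin{equation}\label{diag}
(H_\lambda)_{ll}\le\frac{v_n+u_{1,n}}{n},\qquad
\Big|\tr(H_\lambda^i\Sigma)-\varsigma_n\sum_{j=1}^n\lambda^i(j)\Big|\le\sigma_*u_{i,n},
\quad i=1,2 .
\end{equation}

\medskip\noindent{\it Step 1: the noise term.} Consider
$$
Z_\lambda=2(\zeta'e_\lambda-t_\lambda)-\delta|e_\lambda|^2,\qquad
\E Z_\lambda=-\delta R_\lambda .
$$
Up to a constant, $Z_\lambda$ equals $a'\zeta+\zeta'G\zeta$ with
\begin{equation}\label{Ga}
a=-2(I-\delta H_\lambda)b_\lambda,\qquad G=2H_\lambda-\delta H_\lambda^2 .
\end{equation}
Comparing eigenvalues, we see that $|a|\le2|b_\lambda|$, $0\le G\le2H_\lambda$ and
$G^2\le4H_\lambda^2$. By Lemma~\ref{quad} and \eqref{diag}, therefore,
$Z_\lambda=U_\lambda+V_\lambda-\delta R_\lambda$ with
$$
\E U_\lambda^2\le\sigma_*\big(4|b_\lambda|^2+8\tr(H_\lambda^2\Sigma)\big)
\le8\sigma_*R_\lambda,\qquad
\E V_\lambda^2\le\frac{4\xi^*\sigma_*^2(v_n+u_{1,n})^2}{n}.
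$$
Now $U_\lambda-\delta R_\lambda\le U_\lambda^2/(4\delta R_\lambda)$. (If $R_\lambda=0$,
then $U_\lambda=0$ a.s.\ and the ratio is read as $0$.) Hence
\begin{equation}\label{max}
\begin{split}
\E\max_{\lambda\in\Lambda}Z_\lambda
&\le\sum_{\lambda\in\Lambda}\frac{\E U_\lambda^2}{4\delta R_\lambda}
+\Big(\sum_{\lambda\in\Lambda}\E V_\lambda^2\Big)^{1/2}\\
&\le\sigma_*\Big(\frac{2\nu}{\delta}+2(v_n+u_{1,n})\sqrt{\frac{\nu\xi^*}{n}}\Big).
\end{split}
\end{equation}

\medskip\noindent{\it Step 2: the minimizer.} Let
$g(\lambda)=2\sum_j\lambda(j)+\rho|\lambda|^2$. By \eqref{orth} and \eqref{J},
$$
nJ_n(\lambda)+|Y|^2=|Y-\wh S_\lambda|^2+\wh\varsigma_ng(\lambda)
=|\zeta|^2+|e_\lambda|^2-2\zeta'e_\lambda+\wh\varsigma_ng(\lambda).
$$
So, for a fixed nonrandom $\mu\in\Lambda$, the inequality $J_n(\wh\lambda)\le J_n(\mu)$
reads
$$
(1-\delta)|e_{\wh\lambda}|^2\le|e_\mu|^2-2\zeta'e_\mu+Z_{\wh\lambda}+2t_{\wh\lambda}
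+\wh\varsigma_n\big(g(\mu)-g(\wh\lambda)\big).
$$
As $0\le g\le(2+\rho)v_n$ on $\Lambda$, replacing $\wh\varsigma_n$ by $\varsigma_n$ here
costs at most $(2+\rho)v_n|\wh\varsigma_n-\varsigma_n|$. Moreover, by \eqref{diag},
$$
2t_{\wh\lambda}-\varsigma_ng(\wh\lambda)\le2\sigma_*u_{1,n},\qquad
\varsigma_ng(\mu)\le2t_\mu+2\sigma_*u_{1,n}+\rho(R_\mu+\sigma_*u_{2,n}).
$$
Taking expectations and using $\E\,\zeta'e_\mu=t_\mu$ and \eqref{max}, we obtain
$$
(1-\delta)\E|e_{\wh\lambda}|^2\le(1+\rho)R_\mu+\sigma_*\Gamma_n(\rho,\delta)
+(2+\rho)v_n\E|\wh\varsigma_n-\varsigma_n| .
$$
It remains to average over $(\sigma_l)$, divide by $(1-\delta)n$ and minimize over $\mu$.
\qed

\subsection{Proof of Corollary~\ref{cor}}

Take $\delta=\rho$ and put $c=(1-\rho)/(1-3\rho)$. Then $1/(1-\rho)\le c$, because
$1-3\rho\le(1-\rho)^2$. Each coefficient in \eqref{oracle} is at most its counterpart in
\eqref{GPineq}:
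\begin{gather*}
\frac{1+\rho}{1-\rho}\le\frac{1+3\rho-2\rho^2}{1-3\rho},\qquad
\frac{2+\rho}{1-\rho}\le4c(1+\rho)=\kappa(\rho),\\
\frac{\sigma_*\Gamma_n(\rho,\rho)}{1-\rho}
\le c\,\sigma_*\big(\Upsilon_n^*(\rho)+2\rho u_{2,n}\big)\le\Psi_n(\rho).
\end{gather*}
This proves \eqref{GPineq}. \qed

\subsection{Proof of Lemma~\ref{var}}

Condition on $(\sigma_l)$ again, and let $\Pi$ be the orthogonal projector onto the span
of $\phi_{d_n+1},\dots,\phi_n$. Then $n\wh\varsigma_n=|\Pi S+\Pi\zeta|^2$ and
$n\varsigma_n=\tr\Sigma$. Lemma~\ref{quad} with $a=2\Pi S$ and $G=\Pi$ gives
$$
n(\wh\varsigma_n-\varsigma_n)=|\Pi S|^2-\tr\big((I-\Pi)\Sigma\big)+U+V,
$$
where $\E U^2\le4\sigma_*|\Pi S|^2+2n\sigma_*^2$ and $\E V^2\le n\xi^*\sigma_*^2$. The
trace lies in $[0,d_n\sigma_*]$, and $|\Pi S|^2\le nr/(4d_n^2)$ by Lemma~\ref{tail}. Thus
$$
n\,\E|\wh\varsigma_n-\varsigma_n|\le\frac{nr}{4d_n^2}+d_n\sigma_*
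+\frac{\sqrt{nr\sigma_*}}{d_n}+(\sqrt2+\sqrt{\xi^*})\sigma_*\sqrt n=q_n\sqrt n .
$$
Averaging over $(\sigma_l)$ completes the proof. \qed

\appendix
\section{Appendix}

\subsection{Quadratic polynomials of the noise}

\begin{lemma}\label{quad}
Let $(\sigma_l)$ be nonrandom, $\zeta=(\sigma_1\xi_1,\dots,\sigma_n\xi_n)'$ and
$\Sigma=\operatorname{diag}(\sigma_l^2)$. Let $X=a'\zeta+\zeta'G\zeta$, where
$a\in\mathbb R^n$ and $G$ is a symmetric matrix. Then $X-\E X=U+V$ with
$$
\E U^2\le\sigma_*\big(|a|^2+2\tr(G^2\Sigma)\big),\qquad
\E V^2\le n\xi^*\sigma_*^2\max_lG_{ll}^2 .
$$
\end{lemma}

\begin{proof}
Take
$$
U=\sum_la_l\sigma_l\xi_l+2\sum_{k<l}G_{kl}\sigma_k\sigma_l\xi_k\xi_l,\qquad
V=\sum_lG_{ll}\sigma_l^2(\xi_l^2-1).
$$
The variables $\xi_l$ and $\xi_k\xi_l$, $k<l$, form an orthonormal system, so
$$
\E U^2=\sum_la_l^2\sigma_l^2+2\sum_{k\ne l}G_{kl}^2\sigma_k^2\sigma_l^2
\le\sigma_*\Big(|a|^2+2\sum_l(G^2)_{ll}\,\sigma_l^2\Big).
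$$
By independence, $\E V^2=(\xi^*-1)\sum_lG_{ll}^2\sigma_l^4$.
\end{proof}

\subsection{Tails of discrete Fourier coefficients}

\begin{lemma}\label{tail}
Let $S\in W_r^1$ and $\theta_{j,n}=(S,\phi_j)_n$. For $1\le d\le n-1$,
$$
\sum_{j=d+1}^n\theta_{j,n}^2\le\frac{r}{4d^2}.
$$
\end{lemma}

\begin{proof}
Translation by $1/n$ fixes $\phi_1$ and rotates the plane spanned by
$\phi_{2p},\phi_{2p+1}$ through the angle $2\pi p/n$. Put $x_0=0$ and let $[\cdot]$ denote
the integer part. Periodicity, \eqref{orth} and the Cauchy--Schwarz inequality give
$$
4\sum_{j=1}^n\theta_{j,n}^2\sin^2\frac{\pi[j/2]}{n}
=\frac1n\sum_{l=1}^n\big(S(x_l)-S(x_{l-1})\big)^2
\le\frac1{n^2}\int_0^1\big(S^{(1)}(x)\big)^2dx\le\frac r{n^2}.
$$
For $d<j\le n$ we have $d/2\le[j/2]<n/2$, and hence
$\sin(\pi[j/2]/n)\ge2[j/2]/n\ge d/n$. The claim follows.
\end{proof}

\end{document}
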